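\documentclass[10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\Endo}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Right ideals in enveloping algebras of Lie triple systems of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $T$ be a nonzero Lie triple system, of any dimension, over a field of characteristic zero. We show that the augmentation ideal is the only proper right ideal of the non--associative universal enveloping algebra of $T$ if and only if $T$ is central simple. This settles a conjecture of Mostovoy and P\'erez-Izquierdo with no finiteness hypothesis. We also find all right ideals when $T$ is a direct sum of central simple systems.
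\end{abstract}

\section{Introduction}

\bigskip
\emph{The base field $F$ has characteristic zero throughout. Vector spaces may have infinite dimension.}
\bigskip

A Lie triple system (L.t.s.) is a vector space $T$ with a trilinear product such that
\[
[x,x,y]=0,\qquad [x,y,z]+[y,z,x]+[z,x,y]=0,
\]
and such that each map $D_{a,b}\colon x\mapsto[a,b,x]$ is a derivation. If $\fk$ denotes the span of these maps, then $\fg=\fk\oplus T$ is a $\mathbb Z_2$--graded Lie algebra with $[a,b]=D_{a,b}$ and $[D,a]=D(a)$. An ideal of $T$ is a subspace $T'$ with $[T',T,T]\subseteq T'$, and $T$ is simple if its product is nonzero and its only ideals are $0$ and $T$. In that case the linear maps that commute with all the operators $x\mapsto[x,a,b]$ form a field, the centroid, over which the product is trilinear. A simple system is central if its centroid is $F$.

The universal enveloping algebra $U(T)$, constructed in \cite{P1}, is the unital non--associative algebra generated by the space $T$ subject to
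\begin{equation}\label{def.eq}
ab=ba,\qquad a(bc)-b(ac)=[a,b,c],\qquad (a,x,y)=-(x,a,y)
\end{equation}
for $a,b,c\in T$ and $x,y\in U(T)$, where $(x,y,z)=(xy)z-x(yz)$. We write $L_x$ and $R_x$ for its multiplication operators, and we take the following facts from \cite{P1,MP}. First, $L_{z^n}=L_z^n$ for $z\in T$. Second, $[L_a,L_b]$ is a derivation that extends $D_{a,b}$, so $a\mapsto L_a$ extends to a representation of $\fg$ in which $\fk$ kills $1$. Third, by the Poincar\'e--Birkhoff--Witt theorem, $z^n\mapsto z^n$ is a linear isomorphism from the symmetric algebra $S(T)$ onto $U(T)$. It carries $\bigoplus_{n\ge1}S^n(T)$ onto the augmentation ideal $U(T)^+$.

Call an ideal proper if it is neither zero nor the whole algebra. Mostovoy and P\'erez-Izquierdo found that Ado's theorem fails for non--nilpotent systems, and were led to the following statement \cite[Conjecture 3]{MP}.

\bigskip
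\noindent\textbf{Conjecture.}\enskip\emph{If $T$ is simple, then $U(T)$ has no proper ideal other than $U(T)^+$.}
\bigskip

P\'erez-Izquierdo \cite{P2} proved this, even for right ideals, when $T$ is central simple and finite--dimensional. His proof uses the Killing form, highest weight vectors and a two--dimensional simple subsystem. These are not available in general, and to our knowledge the infinite--dimensional case has remained open. We determine exactly when the conclusion holds.

\begin{theorem}\label{main.th}
For a nonzero Lie triple system $T$ the following are equivalent:
\begin{itemize}
\item[(i)] $T$ is central simple;
\item[(ii)] $U(T)^+$ is the only proper right ideal of $U(T)$;
\item[(iii)] $U(T)^+$ is the only proper two--sided ideal of $U(T)$.
\end{itemize}
\end{theorem}

The theorem applies, for example, to every central simple Lie algebra with the product $[[x,y],z]$, such as the Witt algebra. Centrality is not automatic even over an algebraically closed field: the simple $F$--system $sl_2(F(t))$ violates the conjecture as stated.

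Theorem \ref{main.th} also gives the right ideals for direct sums. If $T=\bigoplus_{i\in\Omega}T_i$, then $U(T)=\bigoplus_s U_s$, where $s$ runs over the finite subsets of $\Omega$ and $U_s=\bigotimes_{i\in s}U(T_i)^+$.

\begin{theorem}\label{sum.th}
Let $T=\bigoplus_{i\in\Omega}T_i$ with every $T_i$ central simple. The right ideals of $U(T)$ are the sums $\bigoplus_{s\in\mathcal F}U_s$, where $\mathcal F$ is a family of finite subsets of $\Omega$ closed under taking finite supersets. All of them are two--sided.
\end{theorem}

\section{The proof}\label{proof.sec}

This section deduces Theorem \ref{main.th} from four statements that are established afterwards.

Clearly (ii) implies (iii). Assume (iii). For an ideal $T'$ of $T$, the kernel of $U(T)\to U(T/T')$ meets $T$ in $T'$, so $T'$ is $0$ or $T$. Also $\dim T\ne1$, since otherwise $U(T)$ is a polynomial ring. Hence $T$ is simple. Suppose that its centroid $\Gamma$ contains some $\gamma\notin F$, and choose $a,b\in T$ independent over $\Gamma$. The natural map from $U(T)$ to the enveloping algebra of $T$ over $\Gamma$ is injective on $T$ and kills the nonzero element $(\gamma a)b-a(\gamma b)$. This contradicts (iii), so (i) holds.

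It remains to prove that (i) implies (ii). For $a\in T$ let
\[
a^+\colon T\to\fk,\qquad a^-\colon\fk\to T
\]
be the restrictions of $\ad_a$, extended by zero to $\fg$. Note that $a^+(b)=-b^+(a)$ and $a^-b^+(x)=[x,b,a]$. Let $A\subseteq\Endo(T)$ be the span of all nonempty products of the maps $a^-b^+$. By Jacobson's density theorem, (i) says that $A$ is dense in $\Endo(T)$. This property survives extension of scalars, and (ii) descends from any extension field. Since the finite--dimensional case is the theorem of \cite{P2}, we assume until the end of Section \ref{null.sec} that
\begin{center}
\emph{$F$ is algebraically closed and uncountable,\\ and $T$ is central simple of infinite dimension.}
\end{center}

We identify $U(T)$ with $S(T)$, using a dot for the product of $U(T)$ and juxtaposition for that of $S(T)$. A homogeneous polynomial map $\phi\colon T\to T$ of degree $d$ acts on $S(T)$ by
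\[
\partial_\phi(z^n)=n(n-1)\cdots(n-d+1)\,\phi(z)z^{n-d}.
\]
This definition extends to formal sums $\phi=\sum_{d\ge0}\phi_d$, which we call vector fields. For linear $\phi$ it is the usual action by derivations. Put $q_a(z)=\ad_z^2(a)$, and let $\cR$ be the associative algebra generated by the right multiplications of $U(T)$.

As in \cite{P2}, we study the leading terms of a right ideal through a Lie algebra of operators on $T$ that contains the maps $a^-b^+$. Here we need their squares as well.

\begin{lemma}\label{fields.lem}
There is a Lie subalgebra $\fh\subseteq\Endo(T)$ such that:
\begin{itemize}
\item[(a)] $a^-b^+$ and $(a^-b^+)^2$ belong to $\fh$ for all $a,b\in T$;
\item[(b)] each $h\in\fh$, and each $q_a$ with $a\in T$, can be completed by terms of higher degree to a vector field $\phi$ with $\partial_\phi\in\cR$.
\end{itemize}
\end{lemma}

\begin{proposition}\label{finitary.prop}
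If $\fh$ contains a nonzero operator of finite rank, then every $S^n(T)$ is an irreducible $\fh$--module.
\end{proposition}

The main step is the complementary case.

\begin{theorem}\label{square.th}
If $\fh$ contains no nonzero operator of finite rank, then every nonzero $\fh$--submodule of $S^2(T)$ contains an element $z^2$ with $0\ne z\in T$.
\end{theorem}

\begin{lemma}\label{null.lem}
Let $Z$ be a subset of $T$ that is stable under all the maps $a^-b^+$. If $z^-z^+=0$ for every $z\in Z$, then $Z\subseteq\{0\}$.
\end{lemma}

Let $I$ be a nonzero right ideal, and let $n$ be the least degree of its nonzero elements. If $n=0$, then $I=U(T)$. If $n=1$, then $I$ contains some $a+\alpha$ with $0\ne a\in T$ and $\alpha\in F$. By Lemma \ref{fields.lem}, $I\cap T$ contains $\fh a\ne0$ and is stable under $\fh$. So $T\subseteq I$, and $U(T)^+\subseteq I$ because $z^m=z\cdot z^{m-1}$.

We must exclude $n\ge2$. Let $N\subseteq S^n(T)$ consist of the components of degree $n$ of the elements of $I$ of degree at most $n$. By Lemma \ref{fields.lem} and the minimality of $n$, this is a nonzero $\fh$--submodule killed by every $\partial_{q_a}$. If $\fh$ contains a nonzero operator of finite rank, then $N=S^n(T)$. Hence $q_a(z)=0$ for all $a$ and $z$, against Lemma \ref{null.lem} with $Z=T$.

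Suppose then that $\fh$ contains no such operator. Each $\mu\in T^*$ extends to a derivation $\delta_\mu$ of $S(T)$. The elements
\[
\kappa=\delta_{\mu_1}\cdots\delta_{\mu_{n-2}}(u),\qquad u\in N,
\]
span a nonzero subspace $K\subseteq S^2(T)$, which is an $\fh$--submodule since $[\delta_\mu,\partial_h]=\delta_{\mu h}$. Fix $u$ and $\kappa$ as above, and a finite--dimensional $W\subseteq T$ with $u\in S^n(W)$. If $\{w_i\}$ is a basis of $W$ and $q_a(\,,\,)$ is the polarization of $q_a$, then
\[
0=\partial_{q_a}(u)=\sum_{i,j}q_a(w_i,w_j)\frac{\partial^2u}{\partial w_i\partial w_j}.
\]
Apply first $\delta_\mu$, where $\mu(W)=0$, and then $\delta_{\mu_1}\cdots\delta_{\mu_{n-2}}$. We get $\mu(\partial_{q_a}\kappa)=0$, so the operator $a\mapsto\partial_{q_a}\kappa$ has its image in $W$. If $\kappa=\sum z_i^2$, this operator is $2\sum z_i^-z_i^+\in\fh$. Having finite rank, it vanishes.

Thus $z^-z^+=0$ on the set $Z=\{z\in T\mid z^2\in K\}$. This set is stable under each $h=a^-b^+$, because $2(hz)^2=(\partial_h^2-\partial_{h^2})(z^2)$. Now Theorem \ref{square.th} contradicts Lemma \ref{null.lem}, and Theorem \ref{main.th} follows.

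\medskip

Two structure theorems will be used below.

\medskip
\noindent\textbf{Baranov's theorem} \cite{B,BS}. \emph{Let $\ff$ be an irreducible Lie algebra of finite rank operators on an infinite--dimensional space $M$ over an algebraically closed field of characteristic zero. Then either $\ff$ contains all traceless operators in $M\otimes\Pi$, for some subspace $\Pi\subseteq M^*$ that separates the points of $M$, or $\ff$ consists of all finite rank operators that are skew for some nondegenerate symmetric or alternating form.}

\medskip
\noindent\textbf{Zelmanov's theorem} \cite{Z}. \emph{Call an element $s$ of a Lie algebra a sandwich if $\ad_s^2=0$. In characteristic zero, a Lie algebra generated by finitely many sandwiches is nilpotent.}

\section{Proof of Lemma \ref{fields.lem}}

We use the series $e^z=\sum z^n/n!$ and read identities degree by degree in $z$. Then $\partial_\phi(e^z)=\frac{d}{dt}\big|_{t=0}e^{z+t\phi(z)}$, which gives
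\[
[\partial_\phi,\partial_\psi]=\partial_{[\phi,\psi]},\qquad [\phi,\psi](z)=d\phi_z(\psi(z))-d\psi_z(\phi(z)).
\]
Recall that $L_{e^z}=\exp L_z$ and that $\fk$ kills $1$. The standard formulas for the derivative of $\exp$ and for conjugation by $\exp L_z$ therefore yield
\[
\frac{d}{dt}\Big|_{t=0}e^{z+tv}=e^z\cdot\frac{\sinh\ad_z}{\ad_z}(v),\qquad a\cdot e^z=e^z\cdot\cosh(\ad_z)(a).
\]
Hence $R_a=\partial_{\rho_a}$ and $L_a-R_a=\partial_{\tau_a}$, where
\[
\rho_a(z)=\frac{\ad_z}{\sinh\ad_z}(a)=a+\cdots,\qquad
\tau_a(z)=\ad_z\tanh\Big(\frac{\ad_z}2\Big)(a)=\frac12q_a(z)+\cdots.
\]

Let $\mathfrak r$ be the Lie algebra of vector fields $\phi$ with $\partial_\phi\in\cR$. It contains every $\rho_a$. The last relation in (\ref{def.eq}) says that $[L_a,R_y]=R_yR_a-R_{a\cdot y}$, so $[\tau_a,\mathfrak r]\subseteq\mathfrak r$. We define $\fh$ as the Lie algebra of linear parts of the elements of $\mathfrak r$ without constant term.

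The field $[\tau_a,\rho_b]$ has no constant term, and its linear part is $\frac12a^-b^+-b^-a^+$. Exchanging $a$ and $b$, we see that $\fh$ contains $a^-b^+$, and hence $D_{a,b}$. Since $[D_{a,b},q_c]=q_{[a,b,c]}$ and $T=[T,T,T]$, part (b) follows.

Next fix $x\in T$ and put $\xi=\ad_x$. Say that $\phi$ has type $(c,\alpha)$, with $c\in F$ and $\alpha\in F[\xi^2][[s]]$, if
\[
\phi(sx+\varepsilon v)\equiv cx+\varepsilon\,\alpha(s)v\pmod{\varepsilon^2}\qquad\text{for all }v\in T.
\]
The bracket of fields of types $(c_1,\alpha_1)$ and $(c_2,\alpha_2)$ has type $(0,c_2\alpha_1'-c_1\alpha_2')$. The field $\rho_x$ has a type with $c=1$, and $\tau_x$ has type $(0,\alpha)$ with
\[
\alpha(s)=-\xi\tanh(s\xi/2)=-\tfrac12s\xi^2+\tfrac1{24}s^3\xi^4+\cdots.
\]
So $[[[\tau_x,\rho_x],\rho_x],\rho_x]\in\mathfrak r$ has type $(0,\alpha''')$, and setting $s=0$ gives $\xi^4|_T\in\fh$.

For the rest of the proof write $a$ for $\ad_a$. The operators $m_i=x^iax^{3-i}|_T$ satisfy
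\[
m_0+m_1+m_2+m_3,\quad m_3-2m_2+m_1,\quad m_2-2m_1+m_0,\quad m_2-m_0\ \in\fh.
\]
Indeed, the first is a linearization of $x^4$, the next two are the products of $x$ and $[x,[x,a]]$ in either order, and the last is $[x^2,ax]$. It follows that $ax^3|_T=m_0\in\fh$. Finally,
\begin{equation}\label{cubes.eq}
3bab=(b^2a+bab+ab^2)-[b,[b,a]]
\end{equation}
is a linear combination of operators $x^3$ and $x$ with $x\in T$. Therefore $abab|_T\in\fh$, which completes (a).

\section{The finitary case}

The squares in Lemma \ref{fields.lem} are used through the following lemma, which will be needed again in Section \ref{criterion.sec}. Let $M$ be a vector space, let $(a,b)\mapsto h(a,b)$ be a bilinear map with values in $\Endo(M)$, and let $H$ be the span of its values. Assume that the unital algebra $B$ generated by $H$ acts irreducibly. Observe that
\begin{equation}\label{nil.eq}
\text{if $f\in\Endo(M)$ and $fB$ consists of nilpotent operators, then $f=0$.}
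\end{equation}
For if $fy\ne0$, there is $u\in B$ with $ufy=y$, and then $fu$ fixes $fy$.

\begin{lemma}\label{normal.lem}
Let $E\subseteq\Endo(M)$ be an associative subalgebra, not necessarily unital, with $[h,E]\subseteq E$ and $[h^2,E]\subseteq E$ for every value $h=h(a,b)$. Let $I_h$ be the ideal of $E$ generated by $[h,E]$. Then:
\begin{itemize}
\item[(a)] $I_h^{3k}H^j\subseteq E$ and $H^jI_h^{3k}\subseteq E$ whenever $k\ge1$ and $0\le j\le k$;
\item[(b)] $E$ has no nonzero nilpotent ideal.
\end{itemize}
\end{lemma}

\begin{proof}
For $e\in E$ we have $2[h,e]h=[h^2,e]-[h,[h,e]]$, so
\begin{equation}\label{absorb.eq}
[h,e]h\in E\quad\text{and}\quad h[h,e]\in E.
\end{equation}

(a) Use bars for classes in the $E$--bimodule $\Endo(M)/E$. Each $\bar h(a,b)$ commutes with $E$, so its left and right annihilators in $E$ coincide and form an ideal. By (\ref{absorb.eq}), $[h(a,b),e]\,\bar h(a,b)=0$ for all $a,b,e$. Fix $h=h(a,b)$; then $I_h\bar h=0$. Linearization in $a$ gives
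\[
[h,e]\,\bar h(a',b)=-[h(a',b),e]\,\bar h,
\]
so $I_h^2\,\bar h(a',b)=0$. Likewise $I_h^2\,\bar h(a,b')=0$. Linearization in both variables puts $[h,e]\,\bar h(a',b')$ in $E\bar h(a',b)+E\bar h(a,b')+E\bar h$, so $I_h^3\,\bar h(a',b')=0$. Thus $I_h^3H+HI_h^3\subseteq E$, and (a) follows by induction.

(b) If $N$ is an ideal of $E$, so is $N+[h,N]$. Its cube lies in $N$, because by (\ref{absorb.eq})
\[
[h,n_1][h,n_2][h,n_3]=([h,n_1]h)\,n_2\,[h,n_3]-[h,n_1]\,n_2\,(h[h,n_3])\in N.
\]
Hence the sum $N_0$ of all nilpotent ideals satisfies $[H,N_0]\subseteq N_0$. Let $f\in N_0$, and let $u\in B$ be a polynomial of degree at most $r$ in finitely many values $h_i$. Moving the $h_i$ to the right, we write $(fu)^m$ as a sum of terms $f_1\cdots f_mu'$ with $u'\in B$. Each $f_j$ is obtained from $f$ by commutations with the $h_i$, and each term involves at most $rm$ commutations. So at least $m/2$ of the $f_j$ involve at most $2r$ commutations. These lie in a finite subset of $N_0$ that does not depend on $m$, hence in a fixed nilpotent ideal. Thus $fu$ is nilpotent, and $f=0$ by (\ref{nil.eq}).
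\end{proof}

\begin{proof}[Proof of Proposition \ref{finitary.prop}]
The finite rank operators in $\fh$ form an ideal $\ff\ne0$. Apply Lemma \ref{normal.lem} to $h(a,b)=a^-b^+$ and the associative algebra $E$ generated by $\ff$. As $\dim T=\infty$, $E$ does not consist of scalars, so some $I_h$ is nonzero. Take $0\ne f\in I_h$ of least rank. By (b), $fef\ne0$ for some $e\in E$. Then $fe$ is bijective on $fT$, so $I_h$ contains a nonzero idempotent $p$. By (a), $Bp$ and $pB$ lie in $E$. Thus $E$ contains $BpB$, and $\ff$ is irreducible.

In the first case of Baranov's theorem, $\ff$ contains operators inducing all of $sl(W)$ on any given finite--dimensional $W\subseteq T$. Then $S^n(T)$ is irreducible, as required.

We rule out the second case. Let $\Phi$ be the form. Restriction to finite--dimensional nondegenerate subspaces shows that every $\ff$--invariant bilinear form is a multiple of $\Phi$. As $\fh$ normalizes $\ff$, there is $c\in\fh^*$ with
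\begin{equation}\label{conformal.eq}
\Phi(hz,w)+\Phi(z,hw)=c(h)\Phi(z,w)\qquad(h\in\fh).
\end{equation}
Put $\psi(a,b,z,w)=\Phi([a,[b,z]],w)$, which is skew in $b,z$. It suffices to prove that $\psi=0$, for this contradicts $[T,T,T]\ne0$.

Let $\Phi$ be symmetric. Taking $z=w=b$ gives $c(a^-b^+)\Phi(b,b)=0$, so $c(a^-b^+)=0$ identically. Hence $\psi$ is alternating in its last three arguments. Its value on an even permutation of four given vectors then depends only on which of them comes first. By the Jacobi identity any three of these four values add up to zero, so all four vanish.

Let $\Phi$ be alternating. Fix $a$ and write $c_b=c(a^-b^+)$. Using (\ref{conformal.eq}) and skewness in turn, three times each, we obtain
\begin{equation}\label{sympl.eq}
2\psi(a,b,z,w)=c_b\Phi(z,w)+c_z\Phi(w,b)-c_w\Phi(b,z).
\end{equation}
So for $b\ne0$ the operator $h=a^-b^+$ acts as $c_b/2$ on a subspace of finite codimension. Since $\Phi$ is nonzero on that subspace, $c(h^2)=c_b^2/2$. On the other hand $hb=0$, so $\Phi(b,hw)=c_b\Phi(b,w)$ for all $w$, and hence $c(h^2)=c_b^2$. Thus $c_b=0$ for all $b$, and $\psi=0$ by (\ref{sympl.eq}).
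\end{proof}

\section{Proof of Theorem \ref{square.th}}

The spaces $T^\pm=\{a^\pm\mid a\in T\}$, placed in degrees $\pm1$, generate a graded Lie subalgebra $J^-\oplus J^0\oplus J^+$ of $\Endo(\fg)$, with $J^+\subseteq\Hom(T,\fk)$ and $J^-\subseteq\Hom(\fk,T)$. We view $S^2(T)$ as the space of symmetric tensors, and write $\Delta(u)=u\otimes1+1\otimes u$. Let $K$ be a nonzero $\fh$--submodule of $S^2(T)$.

\begin{lemma}\label{stable.lem}
If $h=vu$ with $v\in J^-$ and $u\in J^+$, then $K$ is stable under $\Delta(h)$ and $h\otimes h$.
\end{lemma}

\begin{proof}
For $h=a^-b^+$ this follows from $2h\otimes h=\Delta(h)^2-\Delta(h^2)$. Let $K'\subseteq\fk\otimes\fk$ be the sum of the spaces $(a^+\otimes a^+)K$ with $a\in T$. We first show that $K'$ is stable under $\Delta(b^+c^-)$ for $b,c\in T$.

Abbreviate $a^+$ to $a$ and $a^+b^-c^+$ to $abc$. Put $x\odot y=x\otimes y+y\otimes x$, and write $X\equiv0$ if $XK\subseteq K'$. We have $a\odot b\equiv0$, and so
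\begin{equation}\label{odot.eq}
acd\odot b+a\odot bcd=(a\odot b)\Delta(c^-d^+)\equiv0.
\end{equation}
In particular $acd\odot a\equiv0$. Since $aab-2aba+baa\in T^+$, we get $baa\odot a\equiv0$, and then $aaa\odot b\equiv0$ by (\ref{odot.eq}). By the linearization of (\ref{cubes.eq}), $(bca+acb)\odot a\equiv0$. Therefore $\Delta(b^+c^-)(a\otimes a)=bca\odot a\equiv0$, as claimed.

Consider the subspace
\[
\widetilde K=K+K'+\Delta(T^+)K+\Delta(T^-)K'
\]
of $\fg\otimes\fg$. The product $\Delta(a^-)\Delta(b^+)$ acts on $K$ as $\Delta(a^-b^+)$, and $\Delta(a^+)\Delta(b^-)$ acts on $K'$ as $\Delta(a^+b^-)$. Also $\Delta(a^+)\Delta(b^+)=a^+\odot b^+$ maps $K$ to $K'$, and $a^-\odot b^-$ maps $K'$ to $K$. So $\widetilde K$ is stable under $\Delta(T^\pm)$, and hence under $\Delta(J^\pm)$. To finish, note that $\widetilde K\cap(T\otimes T)=K$, and that on $T\otimes T$ we have $\Delta(v)\Delta(u)=\Delta(h)$ and $\Delta(v)^2\Delta(u)^2=4h\otimes h$.
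\end{proof}

The next criterion is an analogue of Martindale's lemma \cite{M} on the identity $axb=bxa$ in a prime ring. It is proved in Section \ref{criterion.sec}.

\begin{proposition}\label{criterion.prop}
If $z,w\in T$ satisfy $z^+vw^+=w^+vz^+$ for all $v\in J^-$, then $z$ and $w$ are linearly dependent.
\end{proposition}

Choose a nonzero tensor $\kappa\in K$ of least rank $r$. Write $\kappa=\sum_{i=1}^rw_i\otimes w_i$, where the $w_i$ are a basis of a subspace $W$, the support of $\kappa$. We claim that $[W,W]=0$.

Let $a\in T$ and $h=a^-w_1^+$. Since $hw_1=0$, the tensor $(h\otimes h)\kappa\in K$ has rank less than $r$, so it vanishes. This means that
\[
\{(\mu(hw_2),\dots,\mu(hw_r))\mid\mu\in T^*\}\subseteq F^{r-1}
\]
is totally isotropic for the standard form, whence $\dim hW\le(r-1)/2$. It follows that $\Delta(h)\kappa$ has rank at most $r-1$, so it vanishes too. Thus $\sum hw_i\otimes w_i=-\sum w_i\otimes hw_i$, and $hW\subseteq W$. Since $hw_i=-D_{w_1,w_i}(a)$ and $a$ is arbitrary, $D_{w_1,w_i}\in\fh$ has finite rank, and is therefore zero. The same holds with any $w_j$ in place of $w_1$, which proves the claim.

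Now let $h=vd^+$ with $v\in J^-$ and $d\in T$. By Lemma \ref{stable.lem}, $K$ contains $((1+th)\otimes(1+th))\kappa$. For all but finitely many $t\in F$ this tensor has rank $r$ and support $(1+th)W$, so the claim gives $[z+thz,w+thw]=0$ for $z,w\in W$. The coefficient of $t$ yields $[z,hw]=[w,hz]$. As $hw=-vw^+(d)$ and $hz=-vz^+(d)$, this reads
\[
z^+vw^+(d)=w^+vz^+(d).
\]
By Proposition \ref{criterion.prop}, $r=1$. This proves Theorem \ref{square.th}.

\section{Proof of Proposition \ref{criterion.prop}}\label{criterion.sec}

We begin with a finitely generated situation. Let $M=M_0\oplus M_1$ be a vector space, with projections $p_0$ and $p_1$. Let $V^+\subseteq\Hom(M_0,M_1)$ and $V^-\subseteq\Hom(M_1,M_0)$ be finite--dimensional subspaces that, together with $p_0$ and $p_1$, generate a dense subalgebra $\cA$ of $\Endo(M)$. Let $\fp=P^-\oplus P^0\oplus P^+$ be the graded Lie algebra generated by $V^\pm$. For $x\in P^\pm$ and $y\in P^\mp$ we have $xyx=\frac12[[x,y],x]\in P^\pm$; that is, $(P^+,P^-)$ is a special Jordan pair.

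The unital algebra $B=p_0\cA p_0$ is generated by $H=P^-P^+=P^0|_{M_0}$ and is dense in $\Endo(M_0)$. The space $\cA^-=p_0\cA p_1=BP^-$ is dense in $\Hom(M_1,M_0)$. Let $\cA_m$ be the span of the nonempty products of at most $m$ elements of $P^+\cup P^-$, so that $\cA_m=0$ for $m\le0$.

The next two lemmas are versions for pairs of known facts about special Jordan algebras; for the second, compare Slin'ko \cite{Sl} and Skosyrskii \cite{Sk}.

\begin{lemma}\label{length.lem}
A product of $m$ elements of $P^+\cup P^-$ with two equal factors lies in $\cA_{m-2}$. Moreover, the chain $\cA_1\subseteq\cA_2\subseteq\cdots$ stabilizes.
\end{lemma}

\begin{proof}
In a nonzero product the signs alternate. For $x,x'\in P^\pm$ and $y\in P^\mp$ we have $xyx'+x'yx\in P^\pm$. So, modulo $\cA_{m-2}$, the product is skew in the factors of each sign. This gives the first assertion.

Since $P^0=[V^+,P^-]+[V^-,P^+]$, we have $P^\pm P^\mp=V^\pm P^\mp+P^\pm V^\mp$. So a product of length $m$ is a combination of products of length $m$ in which $\lfloor m/2\rfloor$ factors belong to fixed bases of $V^+$ and $V^-$. For large $m$ two of these factors coincide.
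\end{proof}

\begin{lemma}\label{nondeg.lem}
Let $e\in P^+$ and $m\ge1$. If $e(ve)^m=0$ for all $v\in P^-$, then $e=0$.
\end{lemma}

\begin{proof}
First let $m=1$. Then $e$ belongs to the set $\Sigma$ of those $s\in\fp$ with $s^2=0$ and $s\fp s=0$. This set is stable under conjugation by $1+tx$ for $x\in P^\pm$, and by $p_0+tp_1$, where $0\ne t\in F$. Its span $\fs$ is therefore a graded ideal of $\fp$.

Form the semidirect product $\fp\ltimes\cA$, in which $\cA$ is an abelian ideal and $\fp$ acts by left multiplication. The elements of $\Sigma$ and the element $1\in\cA$ are sandwiches in it. By Zelmanov's theorem, every finite subset of $\Sigma$ generates a nilpotent associative algebra. So the associative algebra $E$ generated by $(\fs\cap P^0)|_{M_0}$ consists of nilpotent operators.

The algebra $E$ is normalized by $H$, which contains $h=vx$ and $h^2=v(xvx)$ for $v\in P^-$ and $x\in P^+$. Thus Lemma \ref{normal.lem} applies. By Lemma \ref{length.lem}, $B=\sum_{j\le k}H^j$ for some $k\ge1$. Hence $I_h^{3k}B\subseteq E$, and $I_h^{3k}=0$ by (\ref{nil.eq}). Part (b) of Lemma \ref{normal.lem} now gives $I_h=0$ for every such $h$. So $E$ commutes with $B$, consists of nilpotent scalars, and is zero. But $P^-e\subseteq E$. Therefore $\cA^-e=0$ and $e=0$.

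For $m>1$, linearize the hypothesis in $v$:
\[
\sum_{i=0}^{m-1}(ev)^ie\,c\,e(ve)^{m-1-i}=0\qquad(c\in P^-).
\]
Left multiplication by $(ev)^{m-1}$ leaves $fcf=0$, where $f=e(ve)^{m-1}\in P^+$. So $f=0$ by the first case, and we conclude by induction.
\end{proof}

\begin{lemma}\label{local.lem}
If $z,w\in P^+$ satisfy $zvw=wvz$ for all $v\in P^-$, then $z$ and $w$ are linearly dependent.
\end{lemma}

\begin{proof}
Let $P^+\otimes P^+$ act on $\cA^-$ by $(y\otimes y')(u)=yuy'$. Let $\Lambda$ be the space of skew tensors that kill $P^-$. We claim that for $\lambda\in\Lambda$ and odd $m$,
\begin{equation}\label{lower.eq}
\lambda(\cA^-\cap\cA_m)\subseteq\cA_{m-2}.
\end{equation}
For $m=1$ this is the definition. For the inductive step take $v\in P^-$, $x\in P^+$ and $u\in\cA^-\cap\cA_{m-2}$, and define $D\colon P^+\to P^+$ by $Dy=xvy+yvx$. Then
\[
\lambda(vxu)=((D\otimes1)\lambda)(u)-xv\,\lambda(u).
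\]
The last term is in $\cA_{m-2}$ by induction. The symmetric part of $(D\otimes1)\lambda$ maps $u$ into $\cA_{m-2}$ by Lemma \ref{length.lem}. The skew part is $\frac12\Delta(D)\lambda$. It belongs to $\Lambda$, since for $c\in P^-$
\[
(\Delta(D)\lambda)(c)=xv\,\lambda(c)+\lambda(vxc+cxv)+\lambda(c)\,vx=0.
\]
So induction applies to it as well, and (\ref{lower.eq}) is proved.

Take $\lambda=z\otimes w-w\otimes z$, and for $v\in P^-$ put $\Theta_v(u)=v\lambda(u)v$. By (\ref{lower.eq}) and Lemma \ref{length.lem}, $\Theta_v$ maps $\cA^-\cap\cA_m$ into $\cA^-\cap\cA_{m-2}$. Hence there is $n\ge1$, independent of $v$, such that $\lambda\circ\Theta_v^{n-1}=0$ on $\cA^-$.

By hypothesis, a product $y_1v_1y_2\cdots v_{j-1}y_j$ with $y_i\in\{z,w\}$ and $v_i\in P^-$ is symmetric in the $y_i$. So there is a linear map $f\mapsto[f]_v$, defined on forms of positive degree in $F[X,Y]$, that sends $X^iY^{j-i}$ to $y_1vy_2\cdots vy_j$, where $i$ of the factors $y_k$ are $z$ and the others are $w$. It satisfies $[fg]_v=[f]_v\,v\,[g]_v$. The identity $\lambda\circ\Theta_v^{n-1}=0$ becomes
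\[
\sum_{i=0}^n(-1)^i\binom ni[X^{n-i}Y^i]_v\;u\;[X^iY^{n-i}]_v=0\qquad(u\in\cA^-).
\]
Let $G$ be the space of forms of degree $n$, and let $G_v=\{f\in G\mid[f]_v=0\}$. By the density of $\cA^-$,
\[
(X\otimes Y-Y\otimes X)^n\in G_v\otimes G+G\otimes G_v.
\]
It follows that any two common zeros of $G_v$ in $F^2$ are linearly dependent. So $G_v\ne0$, and its greatest common divisor is $\ell_v^k$ for some nonzero linear form $\ell_v$ and some $0\le k\le n$. If $k<n$, then $G_v/\ell_v^k$ contains two coprime forms of degree $n-k$, and the ideal they generate contains all forms of degree $2(n-k)$. In every case $\ell_v^{2n}$ lies in the ideal generated by $G_v$. With $m=2n$ we obtain
\begin{equation}\label{nilpotent.eq}
(\ell_v(z,w)\,v)^m=0\qquad\text{for all }v\in P^-.
\end{equation}

It remains to remove the dependence of $\ell_v$ on $v$. By the symmetry noted above, there is a linear map on forms of degree $2m$ that sends $fg$ to $f(zv,wv)\,g(zv',wv')$ for all forms $f,g$ of degree $m$. If $\ell_v$ and $\ell_{v'}$ are not proportional, then $X^{2m}=\ell_v^mg+f\ell_{v'}^m$ for some such $f,g$, and (\ref{nilpotent.eq}) gives $(zv)^m(zv')^m=0$.

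We may assume that $z\ne0$. By Lemma \ref{nondeg.lem} there is $v$ with $(zv)^{2m}\ne0$. Put $e=\ell_v(z,w)$, and let $c\in P^-$. For all but finitely many $t\in F$, the element $v'=v+tc$ has $(zv)^m(zv')^m\ne0$. For these $t$ the form $\ell_{v'}$ is proportional to $\ell_v$, so $(e(v+tc))^m=0$. The coefficient of $t^m$ gives $(ec)^m=0$. By Lemma \ref{nondeg.lem}, $e=0$, and this is a linear relation between $z$ and $w$.
\end{proof}

We return to $T$, with $z,w$ as in Proposition \ref{criterion.prop}. For a finite--dimensional subspace $V\subseteq T$ containing $z$ and $w$, let $\cA(V)\subseteq\Endo(\fg)$ be generated by $V^\pm$ and the projections onto $T$ and $\fk$. An irreducible $\cA(V)$--module has at most countable dimension. As $F$ is uncountable and algebraically closed, its endomorphisms are scalars, so the image of $\cA(V)$ is dense. By Lemma \ref{local.lem}, $z^+$ and $w^+$ act on the module by linearly dependent operators. Hence, for any word $u=a_1^-a_2^+\cdots a_{2j+1}^-$, the element
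\[
f=z^+uw^+-w^+uz^+
\]
lies in the Jacobson radical of $\cA(V)$ whenever $V$ also contains the $a_i$.

Suppose that $f(d)\ne0$ for some $d\in T$. Since $\fk$ acts faithfully on $T$, there is $a\in T$ with $a^-f(d)\ne0$, and then there is $g\in A$ with $ga^-f(d)=d$. But $1-ga^-f$ is invertible in $\cA(V)$ for large $V$, a contradiction. So $f=0$.

Evaluating at $d$, we get $[z,gw]=[w,gz]$ for $g=ud^+$, and hence for all $g\in A$. If $z$ and $w$ were independent, density would allow $gz=0$ with $gw$ arbitrary. Then $[z,T]=0$, which is impossible in a simple system. This proves the proposition.

\section{Proof of Lemma \ref{null.lem}}\label{null.sec}

Suppose that $Z$ has a nonzero element. The span of $Z$ is an ideal, so it is $T$. We first produce a nonzero sandwich in $\fg$, by a computation in the style of Kostrikin. Let $0\ne z\in Z$, and use capital letters for adjoint operators, with $X=\ad_z$. Since $X^2T=0$ and $X\fk\subseteq T$, we have $X^3=0$. Expanding $\ad(X^3y)=0$ gives
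\[
X^2YX=XYX^2\qquad(y\in\fg).
\]
Both sides are in fact zero. If $y\in\fk$, the left side kills $\fk$ and the right side kills $T$. If $y\in T$, then $X^2Y-2XYX+YX^2=0$, and right multiplication by $X$ gives $X^2YX=2XYX^2$.

Replacing $y$ by $[y,[y,z]]$ in $X^2YX=0$, we also get $X^2Y^2X^2=0$. These relations imply that
\[
(\ad(X^2y))^2=(X^2Y-2XYX+YX^2)^2=0.
\]
So either $z$ or some $X^2y$ is a nonzero sandwich.

The span $\fs$ of the sandwiches of $\fg$ is stable under the automorphisms $\exp(t\ad_z)$ with $z\in Z$, and under the automorphism that defines the grading. As $Z$ generates $\fg$, $\fs$ is a nonzero graded ideal. Since $\fk$ acts faithfully on $T$, the ideal $\fs\cap T$ of $T$ is nonzero, and so $\fs=\fg$. By Zelmanov's theorem $\fg$ is locally nilpotent, and hence every element of $A$ is a locally nilpotent operator. This contradicts the density of $A$. The proof of Theorem \ref{main.th} is now complete.

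\section{Proof of Theorem \ref{sum.th}}

The field $F$ is again arbitrary of characteristic zero. First let $T$ be central simple, and put $U=U(T)$. We claim that \emph{every linear map $U\to U^+$ agrees, on any given finite--dimensional subspace, with an element of $\cR$.}

By Theorem \ref{main.th}, the $\cR$--module $U^+$ is irreducible and remains so under every extension of scalars. If $\gamma$ is an endomorphism of this module, the natural map $U^+\otimes F(\gamma)\to U^+$ is therefore injective, so $\gamma\in F$.

Let $\cR_0$ be the annihilator of $1$ in $\cR$, and let $w_1,\dots,w_m\in U^+$ be independent. If the submodule $\cR_0(w_1,\dots,w_m)$ of $(U^+)^m$ were not everything, then $\cR_0$ would kill a nonzero linear combination $w$ of the $w_i$. The rule $r(1)\mapsto r(w)$ would then define a module map from $U$ onto $U^+$. Its kernel cannot be $0$, since $U$ is reducible, nor $U^+$, since $\dim U^+>1$. This contradicts Theorem \ref{main.th}. So elements of $\cR_0$ take arbitrary values in $U^+$ at the $w_i$. The value at $1$ can be prescribed by adding some $R_u$ with $u\in U^+$, and the claim follows.

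Now let $T=\bigoplus_iT_i$. By the universal property and the Poincar\'e--Birkhoff--Witt theorem, $U(T)$ is the tensor product of the algebras $U(T_i)$, with almost all factors of each tensor equal to $1$. By the claim, a right ideal $I$ is stable under every linear map $U(T_i)\to U(T_i)^+$ acting on the $i$th factor. The projections onto $U(T_i)^+$ along $F1$ show that $I=\bigoplus_s(I\cap U_s)$. If $I\cap U_s\ne0$, then suitable maps on the factors indexed by a finite set $s'\supseteq s$ give $U_{s'}\subseteq I$. Conversely, each sum in the statement is a two--sided ideal. This proves Theorem \ref{sum.th}.

\medskip

Two consequences follow by extending scalars to an algebraic closure $\bar F$. A finite--dimensional semisimple L.t.s.\ becomes a finite direct sum of central simple ones \cite{L}, so its enveloping algebra has finitely many right ideals, all two--sided. If $T$ is simple of any dimension and its centroid $\Gamma$ is finite over $F$, then $T\otimes\bar F$ has one central simple summand for each $F$--embedding $\Gamma\to\bar F$. By Galois descent, the right ideals of $U(T)$ correspond to the Galois--stable families of sets of embeddings that are closed under taking supersets.

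\end{document}
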